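# Weiss bicategories without pushouts, rectification, and fibrancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horel showed that the cospans in a partial Brown category form a Segal category that models its localization. We define the corresponding simplicial space for every relative ∞-category, without pushouts or factorizations. We determine exactly when it is a Segal category and bound the error when it is not. For partial Brown categories with natural factorizations, and for all partial model categories, we prove two further results. Localization commutes with diagrams over finite posets, and the relative category is Barwick–Kan fibrant exactly when it satisfies two-out-of-six.

## 1. Introduction

### Previous results

Horel's main theorem [H, Theorem 7.5] concerns a partial Brown category $M$. The cospans $x\to z\leftarrow y$ whose backward leg is a trivial cofibration compose by pushout and form the *Weiss bicategory*. Taking nerves gives a Segal category that models the ∞-categorical localization $LM$.

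The best related results known to me are the following.

* **Composition.** Nuiten [N] proved, in dual form, the same statement for any ∞-category with a subcategory stable under pushouts. He needs no factorizations, but the pushouts are essential to his construction.
* **Mapping spaces.** Sufficient conditions for cospans to compute the individual mapping spaces are due to Dwyer–Kan [DK], Cisinski [C, §7.2], Carranza–Kapulkin–Lindsey [CKL] and Arakawa–Cnossen [AC2].
* **Presentations.** The relative Rezk nerve always presents the localization [MG, AC1]. Raptis–Steimle [RS] prove the same for a simplicial space of span diagrams and invertible transformations. Neither is a Segal space in general.
* **Diagrams.** Localization commutes with diagrams over finite posets for fibration and cofibration categories [C, §7.6]. Their localizations have all finite limits or all finite colimits.
* **Fibrancy.** Meier [Me] proved that fibration categories satisfying two-out-of-six, and their homotopically full subcategories, are fibrant in the Barwick–Kan model structure. For a partial model category, the Rezk nerve is a complete Segal space after Reedy replacement [BK2], and the subcategory of weak equivalences is Thomason fibrant [MO].

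### The exact hypothesis

Let $C$ be a small ∞-category, $H$ a subcategory containing all equivalences, and $\gamma:C\to L=C[H^{-1}]$ the localization.

Let $T_n$ be the poset of pairs $(p,q)$ with $0\le p\le q\le n$, where $(p,q)\le(p',q')$ if $p'\le p$ and $q\le q'$. Call such an arrow *vertical* if $q=q'$. Let $\mathsf W(x_0,\dots,x_n)$ be the ∞-category of functors $T_n\to C$ that send $(i,i)$ to $x_i$ and vertical arrows into $H$. Its morphisms are the natural transformations that are the identity on each $x_i$.

The classifying spaces
$$|\mathsf W|_n=\coprod_{x_0,\dots,x_n}|\mathsf W(x_0,\dots,x_n)|$$
form a simplicial space that is discrete in degree $0$. This is Horel's construction with the pushout condition deleted. In particular, $\mathsf W(x,y)$ is the ∞-category of cospans $x\xrightarrow{f}z\xleftarrow{k}y$ with $k\in H$. Sending such a cospan to $\gamma(k)^{-1}\gamma(f)$ defines
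$$\theta_{x,y}:|\mathsf W(x,y)|\to \operatorname{Map}_L(\gamma x,\gamma y).$$

**Theorem A.**

1. *The simplicial space $|\mathsf W|$ is always Rezk equivalent to the complete Segal space of $L$, naturally in $(C,H)$.*
2. *The following are equivalent.*
   * *(a) For all $h:x\to x'$ in $H$ and all $y$, the map $h^*:|\mathsf W(x',y)|\to|\mathsf W(x,y)|$ is an equivalence.*
   * *(b) Every $\theta_{x,y}$ is an equivalence.*
   * *(c) $|\mathsf W|$ is a Segal category.*
   * *(d) The Segal map of $|\mathsf W|$ in degree $2$ is an equivalence.*
3. *Let $\mathcal E$ be the left class of a factorization system on spaces. If all the maps $h^*$ in (a) lie in $\mathcal E$, then so do all the maps $\theta_{x,y}$ and all Segal maps of $|\mathsf W|$.*

So whenever cospans compute the mapping spaces, they also compose coherently. In (3) one may take for $\mathcal E$ the $k$-connected maps, the acyclic maps, or the homology isomorphisms.

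### Stronger conclusions

Let $M$ be a small category with subcategories $U,V\subset wM$, each containing all isomorphisms. The maps of $wM$ are called weak equivalences and are assumed to satisfy two-out-of-three. Assume that pushouts of maps in $U$ along arbitrary maps exist and lie in $U$. Assume dually that pullbacks of maps in $V$ exist and lie in $V$. Call $M$ **admissible** if one of the following holds.

* **(B)** $V$ consists of the isomorphisms. Every weak equivalence $f:x\to y$ comes with maps $x\xrightarrow{u}m(f)\xleftarrow{s}y$ in $U$ and a map $r:m(f)\to y$ such that $ru=f$ and $rs=\mathrm{id}$. These data are natural for all commutative squares $f\to f'$.
* **(M)** Every weak equivalence factors as $vu$ with $u\in U$ and $v\in V$, naturally for commutative squares of weak equivalences.

Case (M) includes all partial model categories in the sense of [BK2, MO]. Case (B) is Horel's notion of partial Brown category, with "functorial" understood as natural for all squares. Mapping cylinders have this naturality, and it is what allows factorizations to be applied objectwise to diagrams. Example 5.1 shows that Theorem B fails under the weaker reading.

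Give $M^D$ the objectwise weak equivalences.

**Theorem B.** *If $M$ is admissible and $D$ is a finite poset, then*
$$L(M^D)\to\operatorname{Fun}(D,LM)$$
*is an equivalence. In case (B), the Weiss bicategory of $M^D$ therefore models $\operatorname{Fun}(D,LM)$.*

For $D$ a point, the last sentence is Horel's theorem. Note that $LM$ need not have finite limits or colimits.

**Theorem C.** *If $M$ is admissible, then $M$ is fibrant in the Barwick–Kan model structure if and only if $wM$ satisfies two-out-of-six. The same holds for $M^{\mathrm{op}}$. In particular, every partial model category is a fibrant relative category.*

### What is new

The implication (a)⇒(b) is contained in Cisinski's calculus of fractions, and its converse is immediate. Theorem A(1) is a variant of [MG, RS], and I prove it by the method of [AC1]. To my knowledge the rest is new: the equivalence with (c) and (d), part (3) for general $H$, and Theorems B and C.

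## 2. Conventions

We use quasi-categories [Lu]. We write $|K|$ for the homotopy type of $K$, $K^\simeq$ for its core, and $\operatorname{Map}(K,E)=\operatorname{Fun}(K,E)^\simeq$. A *sieve* in a poset is a downward closed subset. The constant diagram at $e$ is $\underline e$. We use the following standard facts.

**(F1)** Natural transformations induce homotopies on classifying spaces. In particular, adjoint functors are weak homotopy equivalences.

**(F2)** If $\mathcal T\to B$ is a cartesian fibration, then $|\mathcal T|\simeq\operatorname{colim}_{b\in B^{\mathrm{op}}}|\mathcal T_b|$. A functor over $B$ between two cartesian fibrations, or two cocartesian fibrations, is a weak homotopy equivalence if it is one on each fibre.

**(F3)** Call a presheaf of spaces on $C$ *local* if it inverts $H$. Restriction identifies presheaves on $L$ with local presheaves.

Suppose that $F$ is a presheaf with a point $\iota\in F(y)$, and that evaluation at $\iota$ gives $\operatorname{Map}(F,\Gamma)\simeq\Gamma(y)$ for every local $\Gamma$. By the Yoneda lemma, the map $F\to\operatorname{Map}_L(\gamma-,\gamma y)$ sending $\iota$ to the identity is then initial among maps from $F$ to local presheaves.

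**(F4)** Let $(\mathcal E,\mathcal R)$ be a factorization system [Lu, §5.2.8]. The class $\mathcal E$ is closed under composition, retracts, and colimits in the arrow category. If $f,gf\in\mathcal E$ then $g\in\mathcal E$. Dually, if $g,gf\in\mathcal R$ then $f\in\mathcal R$. Natural transformations can be factored objectwise.

## 3. Proof of Theorem A

Let $J(y)\subset C^{y/}$ be the full subcategory on the maps in $H$. It has the initial object $\mathrm{id}_y$. Put
$$F_y=|\mathsf W(-,y)|\simeq\operatorname*{colim}_{z\in J(y)}\operatorname{Map}_C(-,z).$$
If $\Gamma$ is local, the diagram $z\mapsto\Gamma(z)$ on $J(y)^{\mathrm{op}}$ is equivalent to the constant diagram at $\Gamma(y)$. Since $|J(y)|$ is contractible,
$$\operatorname{Map}(F_y,\Gamma)\simeq\Gamma(y).\tag{3.1}$$
By (F3), $\theta:F_y\to\bar F_y:=\operatorname{Map}_L(\gamma-,\gamma y)$ is the initial map from $F_y$ to a local presheaf. This observation is also the starting point of [N] and [C, §7.2].

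### 3.1. A smaller model

Let $J=\coprod_xJ(x)$, with the target functor $J\to C$. Define a simplicial ∞-category
$$\mathsf K_n=\operatorname{Fun}([n],C)\times_{C^{n+1}}J^{n+1}=\coprod_{x_0,\dots,x_n}\mathsf K(x_0,\dots,x_n).$$
An object of $\mathsf K(x_0,\dots,x_n)$ is a chain $a_0\to\dots\to a_n$ together with maps $x_i\to a_i$ in $H$.

**Lemma 3.1.** *The simplicial spaces $|\mathsf W|$ and $|\mathsf K|$ are naturally equivalent, compatibly with their decompositions by vertices.*

*Proof.* Enlarge $T_n$ to $T_n^+$ by adding the pairs $(-1,q)$ for $0\le q\le n$, with the order given by the same formula. The posets $T_n^+$ are cosimplicial, with all operators fixing $-1$. Define $\mathsf W^+$ from $T_n^+$ as $\mathsf W$ was defined from $T_n$.

Let $K_n\subset T_n^+$ be the subposet of the elements $(i,i)$ and $(-1,i)$. There are two monotone retractions:

* $r_1:T_n^+\to T_n$ sends $(p,q)$ to $(\max(p,0),q)$.
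* $r_2:T_n^+\to K_n$ fixes each $(i,i)$ and sends every other $(p,q)$ to $(-1,q)$. It is monotone because the elements $(i,i)$ are minimal.

Both preserve $q$ and fix each $(i,i)$, and $r_1\le\mathrm{id}\le r_2$. By (F1), restricting diagrams from $T_n^+$ to $T_n$ or to $K_n$ is a weak homotopy equivalence for each choice of $x_0,\dots,x_n$.

Write $x_i=(i,i)$ and $a_i=(-1,i)$. The nerve of $K_n$ is obtained from $\Delta^{\{a_0,\dots,a_n\}}\cup\bigcup_i\Delta^{\{x_i,a_i\}}$ by pushouts of the inner anodyne maps
$$\Delta^{\{x_i,a_i\}}\cup\Delta^{\{a_i,\dots,a_n\}}\subset\Delta^{\{x_i,a_i,\dots,a_n\}}.$$
Hence the simplicial restriction maps $\mathsf W\leftarrow\mathsf W^+\to\mathsf K$ are levelwise weak homotopy equivalences. ∎

Forgetting $a_n$ is, up to equivalence, a cartesian fibration $\mathsf K(x_0,\dots,x_n)\to\mathsf K(x_0,\dots,x_{n-1})$ with fibres $\mathsf W(a_{n-1},x_n)$. So
$$|\mathsf K(x_0,\dots,x_n)|\simeq\operatorname*{colim}_{\mathsf K(x_0,\dots,x_{n-1})^{\mathrm{op}}}F_{x_n}(a_{n-1}).\tag{3.2}$$
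For $n=1$ the indexing category has the terminal object $\mathrm{id}_{x_0}$. Thus precomposition with $x_0\to a_0$ gives $|\mathsf K(x_0,x_1)|\simeq F_{x_1}(x_0)$. It follows that
$$|\mathsf K(x_0,\dots,x_n)|\to|\mathsf K(x_0,\dots,x_{n-1})|\times|\mathsf K(x_{n-1},x_n)|\tag{3.3}$$
is the colimit, over $\mathsf K(x_0,\dots,x_{n-1})^{\mathrm{op}}$, of the maps $F_{x_n}(a_{n-1})\to F_{x_n}(x_{n-1})$. Each of these has the form $h^*$ with $h\in H$.

### 3.2. Proof of (3)

By (F4), the maps (3.3) lie in $\mathcal E$. So do their products with any space, since these are constant colimits. The Segal maps are coproducts of composites of such products, so they lie in $\mathcal E$.

Now factor $\theta$ as $F_y\xrightarrow{e}G\xrightarrow{m}\bar F_y$, with $e$ objectwise in $\mathcal E$ and $m$ objectwise in $\mathcal R$. Let $h:x\to x'$ be in $H$. Then
$$G(h)\,e_{x'}\simeq e_x\,F_y(h)\in\mathcal E,\qquad m_x\,G(h)\simeq\bar F_y(h)\,m_{x'}\in\mathcal R.$$
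By (F4), $G(h)$ lies in $\mathcal E\cap\mathcal R$, so it is an equivalence. Thus $G$ is local.

By initiality of $\theta$, there is a map $s:\bar F_y\to G$ under $F_y$, and $ms\simeq\mathrm{id}$ under $F_y$. Hence $\theta$ is a retract of $e$ and lies objectwise in $\mathcal E$. ∎

### 3.3. Proof of (2)

Part (3), with $\mathcal E$ the equivalences, shows that (a) implies (b) and (c). Condition (b) implies (a) because $\bar F_y$ is local. Clearly (c) implies (d).

Assume (d). Fix $h:x\to x'$ in $H$ and an object $y$, and write $F=F_y$. An object $\alpha=(t\to a_0\to a_1\leftarrow x)$ of $\mathsf K(t,x)$ determines maps $f_\alpha:t\to a_1$ and $k_\alpha:x\to a_1$. By (3.2), the maps $k_\alpha^*$ and $f_\alpha^*$ induce
$$|\mathsf K(t,x)|\times F(x)\xleftarrow{\ s_t\ }|\mathsf K(t,x,y)|\xrightarrow{\ d_t\ }F(t).$$
The map $s_t$ is the Segal map, so it is an equivalence. Define
$$\mu_\alpha=d_t\,s_t^{-1}(\alpha,-):F(x)\to F(t).$$
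These maps have three properties.

* Up to homotopy, $\mu_\alpha$ depends only on the component of $\alpha$.
* We have $\mu_\alpha k_\alpha^*\simeq f_\alpha^*$. To see this, restrict $s_t$ and $d_t$ to the term $F(a_1)$ of the colimit indexed by $\alpha$.
* For $\alpha\in\mathsf K(x',x)$, let $h^*\alpha\in\mathsf K(x,x)$ be obtained by precomposing its first arrow with $h$. Then $\mu_{h^*\alpha}\simeq h^*\mu_\alpha$, because $s_t$ and $d_t$ commute with this precomposition.

Take $\alpha=(x'=x'=x'\xleftarrow{h}x)$. The second property gives $\mu_\alpha h^*\simeq\mathrm{id}$.

The object $\iota=(x=x=x=x)$ maps to $h^*\alpha=(x\to x'=x'\leftarrow x)$. Therefore
$$h^*\mu_\alpha\simeq\mu_{h^*\alpha}\simeq\mu_\iota\simeq\mathrm{id}.$$
So $h^*$ is an equivalence, which is (a). ∎

### 3.4. Proof of (1)

Let $\mathrm{ac}$ be the left adjoint of the functor taking an ∞-category to its complete Segal space. We must identify $\mathrm{ac}|\mathsf K|$ with $L$.

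We have $|\mathsf K_n|\simeq\operatorname{colim}_{[m]\in\Delta^{\mathrm{op}}}\operatorname{Map}([m],\mathsf K_n)$, and
$$\operatorname{Map}([m],\mathsf K_n)\simeq\operatorname{Map}([n],\operatorname{Fun}([m],C))\times_{\operatorname{Map}([m],C)^{n+1}}\operatorname{Map}([m],J)^{n+1}.$$
For fixed $m$, this is a Segal space in $n$, and it maps fully faithfully to $\operatorname{Fun}([m],C)$. Let $C_m$ be its essential image. This is the full subcategory of chains $c_0\to\dots\to c_m$ that admit a map $x\to c_0$ with every composite $x\to c_j$ in $H$.

Dwyer–Kan equivalences of Segal spaces are Rezk equivalences [R, Theorem 7.7]. Hence
$$\mathrm{ac}|\mathsf K|\simeq\operatorname*{colim}_{[m]\in\Delta^{\mathrm{op}}}C_m,\qquad C_0=C.$$
We show that the map from $C_0$ to this colimit is the localization at $H$.

Let $E$ be an ∞-category. The functor $\mathrm{ev}_0:C_m\to C$ has a fully faithful left adjoint, the constant chain functor, so it is a localization. Therefore $f\mapsto f\circ\mathrm{ev}_0$ identifies the space of $H$-inverting functors $C\to E$ with a union of components $A^m\subset\operatorname{Map}(C_m,E)$.

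An $H$-inverting functor $f$ inverts all arrows of each chain in $C_m$. So $f\,\mathrm{ev}_j\simeq f\,\mathrm{ev}_0$ for all $j$. Thus $A^\bullet$ is a cosimplicial subspace whose structure maps are equivalences, and $\lim A^\bullet\simeq\operatorname{Map}(L,E)$.

Conversely, let $(f_m)$ be a point of $\lim_m\operatorname{Map}(C_m,E)$. Then $f_m\simeq f_0\,\mathrm{ev}_0$, and $f_0\,\mathrm{ev}_0\simeq f_0\,\mathrm{ev}_1$ on $C_1$. For $h:x\to x'$ in $H$, apply the last equivalence to the morphism $(\mathrm{id}_x,h):\mathrm{id}_x\to h$ of $C_1$. It shows that $f_0(h)$ is invertible. So $(f_m)$ lies in $\lim A^\bullet$, and the two limits agree. ∎

### 3.5. Consequences and examples

**Recovering Horel's theorem.** Suppose that $H$ is stable under pushouts. Then $h^*$ has the left adjoint $z\mapsto x'\sqcup_xz$, so (a) holds.

Let $\mathsf W^{\mathrm{po}}\subset\mathsf W$ consist of the diagrams whose rectangles are pushouts. Its Segal maps are equivalences by uniqueness of pushouts, and it agrees with $\mathsf W$ in degrees $\le1$. So $|\mathsf W^{\mathrm{po}}|\to|\mathsf W|$ is a levelwise equivalence, and $|\mathsf W^{\mathrm{po}}|$ models $L$. This is Nuiten's theorem in Segal category form.

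For a partial Brown category, take $H$ to be the trivial cofibrations. Inverting them inverts all weak equivalences, and $\mathsf W^{\mathrm{po}}$ is the Weiss bicategory. This gives Horel's theorem.

**A variant.** In [DK, AC2], maps between cospans are required to lie in $H$. Theorem A and its proof hold verbatim for that convention, with $J(y)=H^{y/}$.

**Example 3.2 (no pushouts and no Ore condition).** Let $\mathcal A$ be a simplicially enriched category. Let $C$ be the Grothendieck construction of $[n]\mapsto\mathcal A_n$, as in Dwyer and Kan's delocalization. Its objects are pairs $([n],a)$. A map $([n],a)\to([m],b)$ consists of a map $[m]\to[n]$ in $\Delta$ and an element $f\in\mathcal A_m(a,b)$. Let $H$ consist of the maps with $f$ invertible.

The category $\mathsf W(([n],a),([m],b))$ is equivalent to the opposite of the category of simplices of $\Delta^n\times\Delta^m\times\mathcal A(a,b)$. So (a) holds, and $|\mathsf W|$ is a Segal category with mapping spaces $\mathcal A(a,b)$. Yet the two face maps $([1],a)\to([0],a)$ lie in $H$ and cannot be completed to any commutative square.

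**Example 3.3 (the estimate for $\theta$ is sharp).** Let $g:A\to B$ be any map of spaces. To the arrow $h:x\to x'$, adjoin an object $y$ with no maps out of it except its identity, such that $\operatorname{Map}(x',y)\to\operatorname{Map}(x,y)$ is $g$. Let $H$ be generated by $h$.

Each map in (a) is either $g$ or an equivalence. Localizing $F_y$ replaces $A\to B$ by the constant diagram at $B$. So $\theta_{x',y}$ is $g$ itself.

## 4. Cocones in admissible categories

From now on $M$ is admissible, $\gamma:M\to L=LM$ inverts $wM$, and all posets are finite.

**Lemma 4.1.** *For any poset $E$, the category $M^E$ with the objectwise classes is admissible.*

*Proof.* Only the factorizations need an argument. In case (B), apply them objectwise.

In case (M), let $X\to Y$ be a weak equivalence. List $E$ as $e_1,\dots,e_k$ compatibly with its order, and put $X^0=X$. Given $X^{i-1}\to Y$, factor its component at $e_i$ as $X^{i-1}(e_i)\xrightarrow{u}z\xrightarrow{v}Y(e_i)$. Set
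$$X^i(e)=X^{i-1}(e)\sqcup_{X^{i-1}(e_i)}z\quad\text{for }e\ge e_i,$$
and leave the other values unchanged.

Then $X^{i-1}\to X^i$ is objectwise in $U$. The map $X^i\to Y$ is a weak equivalence and lies in $V$ at $e_1,\dots,e_i$. So $X\to X^k\to Y$ is the required factorization. Each step is natural for squares of weak equivalences, and the induced maps are weak equivalences by two-out-of-three. ∎

Let $\mathsf T(x,y)$ be the category of zigzags $x\xleftarrow{v}b\to z\xleftarrow{u}y$ with $v\in V$ and $u\in U$, and natural transformations fixing $x$ and $y$. These transformations are weak equivalences by two-out-of-three.

The next lemma is a form of the three-arrow calculus of [DK]. We include a proof because we need this particular comparison map.

**Lemma 4.2.** *Composing zigzags in $L$ gives an equivalence $|\mathsf T(x,y)|\simeq\operatorname{Map}_L(\gamma x,\gamma y)$.*

*Proof.* Letting $x$ vary gives a cartesian fibration $\mathcal T\to M$, whose transport is pullback of $v$. Let $G=|\mathsf T(-,y)|$ be the resulting presheaf. For every presheaf $\Gamma$ we have $\operatorname{Map}(G,\Gamma)\simeq\lim_{\mathcal T^{\mathrm{op}}}\Gamma(x)$.

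Let $\mathcal T^0\subset\mathcal T$ be the full subcategory where $v$ is an identity. Its presheaf is the $F_y$ of §3, for $H=U$. The inclusion of $\mathcal T^0$ has a right adjoint $\rho$, which replaces $x$ by $b$, and the counit lies over $v$.

Suppose $\Gamma$ inverts $wM$. Then the diagram $\Gamma(x)$ on $\mathcal T^{\mathrm{op}}$ is pulled back along $\rho$ from its restriction to $\mathcal T^0$. As $\rho$ is a localization, the two limits agree. By (3.1), $\operatorname{Map}(G,\Gamma)\simeq\Gamma(y)$. By (F3), it remains to show that $G$ inverts $wM$.

In case (B), $u^*$ has a left adjoint for every $u\in U$. So $G$ inverts $U$, and hence inverts $wM$ by the factorization axiom.

In case (M), let $w:x'\to x$ be a weak equivalence. Given $(x'\leftarrow b'\to z\leftarrow y)$, factor $b'\to x$ as $b'\to\bar b\to x$ and put
$$w_!(x'\leftarrow b'\to z\leftarrow y)=(x\leftarrow\bar b\to\bar b\sqcup_{b'}z\leftarrow y).$$
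The maps $b'\to\bar b\times_xx'$ and $z\to\bar b\sqcup_{b'}z$ give a natural transformation $\mathrm{id}\to w^*w_!$.

For the other composite, start with $\zeta=(x\leftarrow b\to z\leftarrow y)$ and put $b'=b\times_xx'$. The map $b'\to b$ is a weak equivalence, so we may factor it as $b'\to\tilde b\to b$. Naturality gives a map $\tilde b\to\bar b$ under $b'$ and over $x$. The zigzag $(x\leftarrow\tilde b\to\tilde b\sqcup_{b'}z\leftarrow y)$ therefore maps naturally both to $\zeta$ and to $w_!w^*\zeta$. By (F1), $w^*$ is a homotopy equivalence. ∎

### Making cocones strict

By Lemma 4.2, a map from $A$ to $\underline e$ in $L(M^P)$ is represented by a zigzag $A\leftarrow B\to Z\leftarrow\underline e$. The key step is to make $Z$ constant. This needs two pieces of notation.

First, let $S\subset P$ be a sieve, $A\in M^P$, and $B\to A|_S$ a map. Write $A[B]$ for the diagram equal to $B$ on $S$ and to $A$ elsewhere. For $p\in S$ and $q\notin S$ with $p\le q$, its structure map is $B_p\to A_p\to A_q$. There is a canonical map $A[B]\to A$.

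Second, call a diagram $Z:P\to M_{e/}$ *cellular* if the following conditions hold:

* for each sieve $S$, the colimit $Z_S$ of $Z|_S$ exists in $M_{e/}$;
* for sieves $S\subset S'$, the map $Z_S\to Z_{S'}$ lies in $U$.

Since $Z_\emptyset=e$, all maps $e\to Z_S$ and $e\to Z_p$ then lie in $U$.

Let $\mathcal S(P)$ be the category of triples $(B,Z,e)$ forming a cospan $B\xrightarrow{f}Z\leftarrow\underline e$ in $M^P$, with the second map objectwise in $U$. Its morphisms are the compatible triples of weak equivalences.

**Lemma 4.3.** *There is an endofunctor $(B,Z,e)\mapsto(B',Z',e)$ of $\mathcal S(P)$ with $Z'$ cellular, together with a natural map $(B',Z',e)\to(B,Z,e)$ that is the identity on $e$.*

*Proof.* We use induction on the size of $P$. The empty poset is trivial. Choose a maximal element $p$ and put $Q=P_{<p}$. By induction we have $B'$ and $Z'$ on $P\setminus\{p\}$.

The map $g:Z'_Q\to Z_p$ is a weak equivalence, because both objects receive weak equivalences from $e$. Factor it by (B) or (M):
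$$Z'_Q\xrightarrow{u}Z'_p\xrightarrow{r}Z_p.$$
This extends $Z'\to Z$ to $P$. For a sieve $S$ containing $p$ we have $Z'_S=Z'_{S\setminus\{p\}}\sqcup_{Z'_Q}Z'_p$. As $U$ is closed under pushouts and composition, $Z'$ is cellular.

In case (M) we have $r\in V$, and we finish by setting $B'_p=B_p\times_{Z_p}Z'_p$.

In case (B) this pullback need not exist, and we apply the induction hypothesis a second time. Let $s$ be the given section of $r$. Put $Ib=m(\mathrm{id}_b)$, and write $i_0,i_1:b\to Ib$ and $\pi:Ib\to b$ for its maps $u$, $s$ and $r$. These are natural for all maps of $M$.

For $q\in Q$, let $\alpha_q:B'_q\to Z'_Q$ and $\beta_q:B'_q\to B_p$ be the evident composites. They satisfy $g\alpha_q=f_p\beta_q$. The pair $(\alpha_q,g\alpha_q)$ is a commutative square $\mathrm{id}_{B'_q}\to g$. Naturality in (B) gives maps $\kappa_q:IB'_q\to Z'_p$, compatible as $q$ varies, with
$$\kappa_qi_0=u\alpha_q,\qquad\kappa_qi_1=sf_p\beta_q,\qquad r\kappa_q=f_p\beta_q\pi.$$

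Define $Y_q=IB'_q\sqcup_{B'_q}B_p$, the pushout of $i_1$ and $\beta_q$. With $j$ induced by $i_0$, we obtain an object
$$B'|_Q\xrightarrow{j}Y\leftarrow\underline{B_p}$$
of $\mathcal S(Q)$. The pairs $(\beta_q\pi,\mathrm{id})$ and $(\kappa_q,sf_p)$ define cocones $\rho:Y\to\underline{B_p}$ and $\sigma:Y\to\underline{Z'_p}$ under $B_p$. By the displayed identities,
$$\rho j=\beta,\qquad\sigma j=u\alpha,\qquad r\sigma=f_p\rho.\tag{4.1}$$

Apply the induction hypothesis for $Q$ to $(B'|_Q,Y,B_p)$. It gives $(B'',Y',B_p)$ with $Y'$ cellular. Define a diagram $\widehat B$ on $P$ to be $B'[B'']$ on $P\setminus\{p\}$ and the colimit $Y'_Q$ at $p$. Its new structure maps are $B''_q\to Y'_q\to Y'_Q$.

The cocones $\rho$ and $\sigma$ induce maps $Y'_Q\to B_p$ and $Y'_Q\to Z'_p$. The first is a retraction of $B_p\to Y'_Q$, so it is a weak equivalence. The first two identities in (4.1) say that these maps complete natural transformations $\widehat B\to B$ and $\widehat B\to Z'$. The third says that the two resulting maps $\widehat B\to Z$ agree. So $(\widehat B,Z',e)$ is the required triple.

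Every step is functorial on $\mathcal S(P)$, and all induced maps are weak equivalences by two-out-of-three. ∎

Write $\Phi(D)=|w(M^D)|$ and $L_D=L(M^D)$.

**Proposition 4.4.** *Let $d\in D$ be maximal, and put $D'=D\setminus\{d\}$ and $P=D_{<d}$. The square of spaces*
$$\begin{array}{ccc}\Phi(D)&\longrightarrow&\operatorname{Map}([1],L_P)\\ \downarrow&&\downarrow\\ \Phi(D')\times\Phi(\{d\})&\longrightarrow&L_P^\simeq\times L_P^\simeq\end{array}$$
*is cartesian. Here the top map sends $X$ to $X|_P\to\underline{X_d}$.*

*Proof.* An object of $M^D$ consists of $A\in M^{D'}$, $e\in M$ and a map $A|_P\to\underline e$. Let $\mathcal Z$ be the category of tuples $(A,B,Z,e)$ equipped with a zigzag
$$A|_P\leftarrow B\to Z\leftarrow\underline e$$
in $\mathsf T(A|_P,\underline e)$. Its morphisms are the compatible tuples of weak equivalences. Inserting identities gives a functor $i:w(M^D)\to\mathcal Z$.

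We first show that $i$ is a weak homotopy equivalence. Given $(A,B,Z,e)$, apply Lemma 4.3 and put $e'=Z'_P$. The cocone $B'\to Z'\to\underline{e'}$ makes $(A[B'],e')$ an object of $M^D$. This defines a functor $\tau:\mathcal Z\to w(M^D)$. There are natural maps
$$(A,B,Z,e)\leftarrow(A[B'],B',Z',e)\to(A[B'],B',\underline{e'},e'),$$
so $i\tau$ is homotopic to the identity. On the image of $i$ we have $Z=\underline e$, and $Z'\to\underline e$ induces a weak equivalence $e'\to e$. Together with $A[B']\to A$, this gives a natural transformation $\tau i\to\mathrm{id}$.

Next let $\mathcal Y$ be the Kan complex of zigzags $\cdot\leftarrow\cdot\to\cdot\leftarrow\cdot$ in $L_P$ whose outer arrows are invertible. Inserting identities gives an equivalence $\operatorname{Map}([1],L_P)\to\mathcal Y$ over $L_P^\simeq\times L_P^\simeq$.

Put $\mathcal A=w(M^{D'})$, and let $\mathcal X\to\mathcal A\times wM$ be the pullback of the Kan fibration $\mathcal Y\to L_P^\simeq\times L_P^\simeq$. Then $|\mathcal X|$ is the homotopy pullback in the statement. Localization gives a functor $\mathcal Z\to\mathcal X$ over $\mathcal A\times wM$. It remains to see that this functor is a weak homotopy equivalence.

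The projection $\mathcal Z\to wM$ is a cocartesian fibration, by pushing out $Z$. For fixed $e$, the projection $\mathcal Z_e\to\mathcal A$ is a cartesian fibration, by pulling back $B$. The corresponding projections from $\mathcal X$ are fibrations of the same kinds.

On the fibres over $(A,e)$, our functor is $\mathsf T(A|_P,\underline e)\to\operatorname{Map}_{L_P}(A|_P,\underline e)$. This is a weak homotopy equivalence by Lemmas 4.1 and 4.2. Two applications of (F2) finish the proof. ∎

## 5. Proof of Theorem B

Keep the notation $d,D',P$, and put $P^+=D_{\le d}$. The nerve of $D$ is the pushout of the nerves of $D'$ and $P^+$ along that of $P$. Let $\lambda_D:L_D\to\operatorname{Fun}(D,L)$ be the comparison functor.

**Step 1: gluing mapping spaces.** Apply Proposition 4.4 to $D$ and to $P^+$. The pasting law for pullbacks gives
$$\Phi(D)\simeq\Phi(D')\times_{\Phi(P)}\Phi(P^+).\tag{5.1}$$
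Now apply the proposition to the poset $[1]$ and the admissible category $M^E$. It gives, naturally in $E$,
$$\operatorname{Map}_{L_E}(X,Y)\simeq\operatorname{fib}_{(X,Y)}\big(\Phi(E\times[1])\to\Phi(E)^2\big).\tag{5.2}$$
Use (5.1) for both $M$ and $M^{[1]}$, and take fibres. Suppressing restrictions from the notation, we obtain
$$\operatorname{Map}_{L_D}(X,Y)\simeq\operatorname{Map}_{L_{D'}}(X,Y)\times_{\operatorname{Map}_{L_P}(X,Y)}\operatorname{Map}_{L_{P^+}}(X,Y).\tag{5.3}$$
The same formula holds for the ∞-categories $\operatorname{Fun}(-,L)$.

**Step 2: maps to constant diagrams.** We claim that $\lambda_D$ induces an equivalence
$$\operatorname{Map}_{L_D}(X,\underline e)\simeq\operatorname{Map}_{\operatorname{Fun}(D,L)}(\gamma X,\underline{\gamma e}).$$
This is trivial if $D$ is empty.

If $D$ has a greatest element $d$, then $\mathrm{ev}_d$ is left adjoint to the constant diagram functor. Both functors preserve weak equivalences, so the adjunction descends to the localizations. Evaluation at $d$ then identifies both sides with $\operatorname{Map}_L(\gamma X_d,\gamma e)$.

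Otherwise $D'$, $P$ and $P^+$ are all smaller than $D$. The claim then follows by induction from (5.3).

**Step 3: spaces of diagrams.** We claim that the square given by evaluation at all objects,
$$\begin{array}{ccc}\Phi(D)&\longrightarrow&\operatorname{Map}(D,L)\\ \downarrow&&\downarrow\\ \prod_{D}|wM|&\longrightarrow&\prod_{D}L^\simeq,\end{array}\tag{5.4}$$
is cartesian. Consider first the square
$$\begin{array}{ccc}\Phi(D)&\longrightarrow&\operatorname{Map}(D,L)\\ \downarrow&&\downarrow\\ \Phi(D')\times|wM|&\longrightarrow&\operatorname{Map}(D',L)\times L^\simeq.\end{array}$$
By Proposition 4.4, the left fibre over $(A,e)$ is $\operatorname{Map}_{L_P}(A|_P,\underline e)$. The corresponding right fibre is the space of cocones $\gamma A|_P\to\underline{\gamma e}$. The map between them is induced by $\lambda_P$, so it is an equivalence by Step 2. Thus this square is cartesian. Pasting it with (5.4) for $D'$ proves the claim by induction.

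**Step 4: conclusion.** The map $|wM|\to L^\simeq$ is surjective on components. By (5.4), so is $\Phi(D)\to\operatorname{Map}(D,L)$. Hence $\lambda_D$ is essentially surjective.

The squares (5.4) for $D\times[1]$ and for $D\sqcup D$ have the same bottom row. So $\Phi(D\times[1])\to\Phi(D)^2$ is a pullback of $\operatorname{Map}(D\times[1],L)\to\operatorname{Map}(D,L)^2$. By (5.2), $\lambda_D$ is fully faithful. ∎

**Example 5.1 (the naturality in (B) is needed).** Let $G=\mathbb Z/2$, and let $E$ be the category of finite simplicial sets with a free $G$-action. Form $M$ by adjoining an object $t$ with $\operatorname{Hom}(t,e)=e_0/G$, where the only map into $t$ is its identity. Let $wM=\{t\}\sqcup E$. Let $U$ consist of $\mathrm{id}_t$ and the levelwise injections in $E$. Mapping cylinders make $M$ a partial Brown category whose factorization is natural for squares of weak equivalences.

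The functor $e\mapsto e_0$ on $E$ is corepresentable, so its homotopy colimit is contractible. Moreover $G$ acts freely on it. Theorem A therefore gives
$$\operatorname{Map}_L(t,\emptyset)\simeq\operatorname*{colim}_{e\in E}\,e_0/G\simeq BG,\qquad\operatorname{Map}_L(t,t)\simeq *.$$

Let $P$ be a finite poset with $|P|\simeq S^1$, and let $D$ be $P$ with a greatest element added. An essential map $|P|\to BG$ defines a cocone $\underline t\to\underline\emptyset$, and hence a functor $D\to L$.

Any strict diagram equivalent to this functor is constant at $t$ on $P$. Since $P$ is connected, its cocone is given by a single map $t\to e$. The associated map $|P|\to BG$ is then null-homotopic, a contradiction. So $L(M^D)\to\operatorname{Fun}(D,L)$ is not essentially surjective.

## 6. Proof of Theorem C

### 6.1. Completeness

For partial model categories, the following lemma recovers the theorem of [BK2]. For partial Brown categories, the Segal condition is in [H].

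**Lemma 6.1.** *The Rezk nerve $[n]\mapsto\Phi([n])$ satisfies the Segal condition. It is complete if and only if $wM$ satisfies two-out-of-six. In that case every map inverted by $\gamma$ is a weak equivalence.*

*Proof.* By (5.4) for $D=[n]$, the Rezk nerve is a Segal space that maps fully faithfully to $L$. By two-out-of-three, whether an arrow of $M$ is a weak equivalence depends only on its component in $\Phi([1])$.

Assume two-out-of-six, and let $\gamma f$ be invertible. By the Segal condition, some point of $\Phi([3])$ has consecutive edges $f^{-1},f,f^{-1}$. Choose a strict chain $a_0\to a_1\to a_2\to a_3$ in its component. The arrows $a_0\to a_2$ and $a_1\to a_3$ lie in components of identities, so they are weak equivalences. By two-out-of-six, so is $a_1\to a_2$. This arrow lies in the component of $f$, so $f\in wM$.

The invertible components of $\Phi([1])$ therefore form $|(wM)^{[1]}|\simeq|wM|$. This is completeness.

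Conversely, completeness puts every $f$ with $\gamma f$ invertible in the component of an identity. So $wM$ is exactly the class of maps inverted by $\gamma$, and this class satisfies two-out-of-six. ∎

### 6.2. Lifting cones

**Lemma 6.2.** *Let $N$ be $M$ or $M^{\mathrm{op}}$, with localization $\gamma:N\to LN$, and let $F\in N^D$. Every cone on $\gamma F$ is equivalent to one of the form $\gamma(w)^{-1}\gamma(f)$, for a cospan*
$$\underline k\xrightarrow{f}F'\xleftarrow{w}F$$
*in $N^D$ with $w$ a weak equivalence.*

*Proof.* Suppose first that $N=M^{\mathrm{op}}$. In terms of $M$, we are given a cocone on $\gamma F$. By Theorem B and Lemma 4.2, it is represented by a zigzag $F\leftarrow B\to Z\leftarrow\underline e$. Lemma 4.3 turns this into $F\leftarrow B'\to\underline{e'}$ with $e'=Z'_P$. The new zigzag represents the given cocone followed by the equivalence $\gamma e\to\gamma e'$, as required.

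Condition (M) is self-dual, so this also covers $N=M$ in case (M). For $N=M$ in case (B), the claim follows directly from Theorem B and Lemma 4.2, because $V$ consists of isomorphisms. ∎

### 6.3. The Barwick–Kan model structure

We recall what we need from [BK1]; see also [Me, §2].

For a relative poset $R$, let $\xi R$ be the poset of flags $\sigma_0\subsetneq\dots\subsetneq\sigma_m$ of nonempty chains in $R$, ordered by inclusion of flags. An arrow of $\xi R$ is a weak equivalence if the monotone map $(\sigma_i)\mapsto\min\sigma_0$ sends it to a weak equivalence of $R$.

Let $R_{p,q}=[p]\times[q]$, where the weak equivalences are the arrows that are constant in the first coordinate. Let $N_\xi(N)_{p,q}$ be the set of relative functors $\xi R_{p,q}\to N$. The functor $N_\xi$ has a left adjoint $K_\xi$.

We use three facts [BK1, Lemma 5.4 and Theorem 6.1].

* $N_\xi(N)$ is levelwise equivalent to the Rezk nerve of $N$.
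* $N$ is fibrant if and only if $N_\xi(N)$ is a Reedy fibrant complete Segal space.
* $K_\xi$ is a left Quillen functor from Rezk's model structure.

The weak equivalences of this model structure induce equivalences on localizations, by [MG].

Let $N$ be $M$ or $M^{\mathrm{op}}$. The conclusions of Lemma 6.1 are self-dual. They show that two-out-of-six is necessary for fibrancy. Assuming two-out-of-six, it remains to prove that $N_\xi(N)$ is Reedy fibrant.

For a subcomplex $X$ of the order complex of $R=R_{p,q}$, let $\xi X\subset\xi R$ be the sieve of flags of simplices of $X$. Reedy fibrancy is the extension property for the inclusions
$$\partial\Delta^p\boxtimes\Delta^q\ \cup\ \Delta^p\boxtimes\Lambda^q_j\ \subset\ \Delta^p\boxtimes\Delta^q.$$
The functor $K_\xi$ preserves colimits, and a union of sieves is their colimit along their intersections. So $K_\xi$ takes this inclusion to $\xi X\subset\xi R$, where $X=\partial\Delta^p\times\Delta^q\cup\Delta^p\times\Lambda^q_j$. We must extend each relative functor $F:\xi X\to N$ to $\xi R$.

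Since $K_\xi$ is left Quillen, $\xi X\subset\xi R$ induces an equivalence on localizations. So there is a functor $g:\xi R\to LN$ that inverts the weak equivalences, together with an equivalence $g|_{\xi X}\simeq\gamma F$. We extend $F$, together with this equivalence, one simplex at a time.

Suppose both have been extended to $\xi Y$ for a subcomplex $Y$. Let $\sigma\notin Y$ be a simplex whose boundary lies in $Y$. Put $D=\xi(\partial\sigma)$, and let $\xi\sigma$ be the poset of all flags of faces of $\sigma$. The nerve of $\xi(Y\cup\sigma)$ is the pushout of the nerves of $\xi Y$ and $\xi\sigma$ along that of $D$. So it suffices to extend from $D$ to $\xi\sigma$.

As observed in [MO, Remark 4.1],
$$\xi\sigma=(D\times[1])\cup_{D\times\{1\}}D^{\lhd}.$$
Here $D\times\{0\}$ is $D$ itself, the passage to $D\times\{1\}$ appends $\sigma$ to a flag, and the cone point is the flag $(\sigma)$. This is also a pushout of nerves. So extending a diagram $G$ on $D$ to $\xi\sigma$ amounts to giving a cospan $G\to G'\leftarrow\underline k$.

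Appending $\sigma$ does not change $\sigma_0$. Hence the arrows $(a,0)\to(a,1)$ are weak equivalences, and $g$ inverts them. The extensions of $\gamma F|_D$ that invert these arrows form a space equivalent to the space of cones on $\gamma F|_D$. The equivalence sends $G\xrightarrow{w}G'\xleftarrow{f}\underline k$ to $w^{-1}f$.

Through the given equivalence on $D$, the functor $g|_{\xi\sigma}$ thus determines a cone on $\gamma F|_D$. By Lemma 6.2, this cone is equivalent to one that comes from a strict cospan in $N^D$. That cospan extends $F$ over $\xi\sigma$. The equivalence of cones extends the equivalence $\gamma F\simeq g$.

After finitely many steps we obtain an extension $\bar F:\xi R\to N$ of $F$ with $\gamma\bar F\simeq g$. Then $\gamma\bar F$ inverts the weak equivalences of $\xi R$. By Lemma 6.1, $\bar F$ is a relative functor. This proves Theorem C. ∎
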